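\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\title[CR transversality and minimality]{CR transversality for minimal submanifolds and for smooth CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a holomorphic mapping of generic full rank between smooth generic submanifolds of the same dimension is CR transversal wherever the source is minimal. This removes the finite type hypothesis from a theorem of Ebenfelt and Son. We also prove transversality for smooth CR mappings of generic full rank, whose Jacobian might a priori vanish to infinite order, when the source is of finite type and is either real-analytic or holomorphically nondegenerate. It follows that nonconstant smooth CR mappings between hypersurfaces of finite D'Angelo type in $\C^N$ satisfy the Hopf lemma, with no pseudoconvexity assumption. An example in $\C^3$ shows that the natural common strengthening of the two theorems is false.
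\end{abstract}
\maketitle

\section{Introduction}

This paper concerns transversality of mappings between smooth (meaning $C^\infty$) generic submanifolds $M,M'\subset\C^N$ of the same dimension. A holomorphic mapping $H$ with $H(M)\subset M'$ is \emph{CR transversal} to $M'$ at $p\in M$ when
\begin{equation}\label{def}
T^{1,0}_{H(p)}M'+dH(T^{1,0}_p\C^N)=T^{1,0}_{H(p)}\C^N.
\end{equation}
For a smooth CR mapping $f\colon M\to M'$ the corresponding condition is
\[
T^c_{f(p)}M'+df(T_pM)=T_{f(p)}M',
\]
where $T^c$ denotes the complex tangent bundle. The two conditions agree for $f=H|_M$. For hypersurfaces they express the conclusion of the Hopf lemma. A CR mapping has a Jacobian determinant $\jac f$, a CR function which is nonzero exactly where $f$ is a local diffeomorphism. We call a function \emph{flat} at $p$ if it vanishes there to infinite order. Further definitions are collected in Section~\ref{prelim}.

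Earlier results are mainly of two kinds. Those of the first kind use analytic discs or convexity properties of the target; see \cite{Fo78}, \cite{BR93}, \cite{CR94}, \cite{BHR95}, \cite{HP96}. In particular, Baouendi and Rothschild \cite{BR93} treat smooth CR mappings from a minimal hypersurface into a minimally convex one. Those of the second kind work with formal power series; see \cite{BR90}, \cite{ER06}, \cite{LM06}. The strongest of these is due to Ebenfelt and Son \cite{ES12a}: $H$ is CR transversal at $p$ if $\jac H\not\equiv0$ and $M$ is of finite type at $p$. For mappings into a space of larger dimension, which we do not consider, see \cite{BER07}, \cite{ES12b} and the recent resolution of the Baouendi--Huang conjecture in \cite{HZZ26}.

Taylor series at $p$ detect neither flat terms in the equations of $M$ nor flat terms in the mapping. We deal with both. Our first result replaces finite type by minimality in the sense of Tumanov \cite{Tu88}.

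\begin{theorem}\label{main}
Suppose that the germ $H\colon(\C^N,p)\to\C^N$ is holomorphic, has $\jac H\not\equiv0$, and sends $M$ into $M'$, where $M$ and $M'$ are smooth generic submanifolds of equal dimension. If $M$ is minimal at $p$, then $H$ is CR transversal to $M'$ at $p$.
\end{theorem}

Finite type implies minimality, so this contains \cite[Theorem 1.1]{ES12a}. The hypersurface $\im w=e^{-1/|z|^2}$ in $\C^2$ is minimal and of infinite type at $0$. Its formal model $\im w=0$ admits the nontransversal self-map $(z,w^2)$, so no argument with Taylor series at $0$ can cover it. Minimality cannot be omitted, by \cite[Example 1.2]{ES12a}. Theorem~\ref{main} follows from a statement that assumes nothing about the manifolds beyond smoothness.

\begin{theorem}\label{orbits}
Let $f\colon M\to M'$ be a smooth CR mapping between smooth generic submanifolds of equal dimension in $\C^N$. If $\jac f$ is nowhere flat, then the set of points at which $f$ is not CR transversal is a union of CR orbits of $M$, each of dimension less than $\dim M$.
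\end{theorem}

Transversality may therefore be forced even at points near which $M$ is Levi-flat.

\begin{corollary}\label{compact}
Let $M\subset\C^N$, $N\ge2$, be a compact smooth hypersurface, and let $H$ be a holomorphic mapping on a connected neighborhood of $M$ with $\jac H\not\equiv0$. If $H$ sends $M$ into a smooth hypersurface $M'\subset\C^N$, then $H$ is CR transversal to $M'$ everywhere on $M$.
\end{corollary}

One would like to assume only $\jac f\not\equiv0$ for a smooth CR mapping. The extension to CR mappings of generic maximal rank that is mentioned in \cite{ES12a} rests on Taylor series, and so it requires a nonflat Jacobian. The following example shows that the stronger statement is false, even for sources of finite type.

\begin{example}\label{ex}
Let $S=\{w\in\C:\im w>-|w|/2\}$. Multiplying the principal branch of $\exp(-(-iw)^{-1/3})$ by a cutoff function of $\arg w$, we obtain a function $e\in C^\infty(\C)$ that is flat at $0$ and is holomorphic and zero-free in $S$. The quotient $e(w)/|w|^2$ is also smooth and flat at $0$. Near the origin of $\C^3$, put
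\begin{align*}
M&:\ \im w=|z|^2+\im\big(\zeta e(w)\big)/|w|^2,\\
M'&:\ \im\zeta'=|w'|^2\im w'-|z'|^2,
\end{align*}
and
\[
f(z,w,\zeta)=(zw,\ w,\ \zeta e(w)).
\]
Multiplying the equation of $M$ by $|w|^2$ shows that $f(M)\subset M'$. Near $0$, every point of $M$ with $w\neq0$ has $w\in S$, and the remaining points form the line $z=w=0$. Hence $f|_M$ is a smooth CR mapping, and $\jac f=we(w)$ vanishes only on that line. Both hypersurfaces have nonzero Levi form at $0$. However, the image of $df(0)$ lies in $T^c_0M'=\{\zeta'=0\}$, so $f$ is not CR transversal at $0$. Products with $\C^{N-3}$ give examples for every $N\ge3$.

If we take $e(w)=w^{k+3}$ instead, with $k\ge2$, then $M$ is a minimal hypersurface of class $C^k$. Now $f$ is a polynomial mapping with $\jac f\not\equiv0$, and it is still not transversal. Thus Theorem~\ref{main} fails if $C^\infty$ is replaced by any finite order of smoothness.
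\end{example}

In the first of these examples, $M$ is a flat perturbation of the holomorphically degenerate hypersurface $\im w=|z|^2$ in $\C^3$. Our second main result excludes only this kind of behavior. Let $\rho=(\rho_1,\dots,\rho_d)$ be a defining function of $M$ near $p$, and let $L_1,\dots,L_n$ be a basis of the CR vector fields. Form the matrix with $N$ columns whose rows are the vectors $L^\alpha(\partial\rho_j/\partial Z)$, for $\alpha\in\mathbb N^n$ and $1\le j\le d$. We say that $M$ has \emph{stable rank} at $p$ if, for some $\ell$, this matrix has rank at most $\ell$ throughout a neighborhood of $p$ and has an $\ell\times\ell$ minor that is not flat at $p$.

This holds at every point of a real-analytic $M$, since the minors are then real-analytic. It also holds, with $\ell=N$, if $M$ is holomorphically nondegenerate at $p$ (Lemma~\ref{hnd}). In particular it holds for every smooth hypersurface of finite type in $\C^2$, where the Levi determinant is a nonflat minor.

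\begin{theorem}\label{second}
Let $f\colon M\to M'$ be a smooth CR mapping between smooth generic submanifolds of equal dimension in $\C^N$. Suppose that $M$ is of finite type and has stable rank at $p$. If the germ of $\jac f$ at $p$ is not zero, then $f$ is CR transversal at $p$.
\end{theorem}

Nothing beyond smoothness is required of $M'$. When both manifolds are real-analytic, the reflection principle shows in many cases that $f$ is real-analytic (see \cite{DP03}, \cite{Me02}, \cite{MMZ03}), and \cite{ES12a} then applies. That route is not available here. As a consequence of Theorem~\ref{second} we obtain the analogue of \cite[Theorem 1.3]{ES12a} for smooth CR mappings, together with a unique continuation property of the Jacobian.

\begin{theorem}\label{equiv}
Let $f\colon M\to M'$ be a smooth CR mapping between smooth generic submanifolds of equal dimension in $\C^N$, with $M$ of finite type and holomorphically nondegenerate at $p$. The following are equivalent:
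\begin{enumerate}
\item[(i)] $f$ is CR transversal at $p$;
\item[(ii)] $\jac f$ is not flat at $p$;
\item[(iii)] the germ of $\jac f$ at $p$ is not zero.
\end{enumerate}
\end{theorem}

Combining this with a formal result of Lamel and Mir \cite{LM06} gives a Hopf lemma without convexity.

\begin{corollary}\label{hopf}
Let $M,M'\subset\C^N$, $N\ge2$, be smooth hypersurfaces that contain no formal complex curves, for instance hypersurfaces of finite D'Angelo type, and let $M$ be connected. Then every nonconstant smooth CR mapping $f\colon M\to M'$ is CR transversal at all points. In particular, $f-f(p)$ is never flat at $p$.
\end{corollary}

We do not know whether finite type can be weakened to minimality in Theorem~\ref{second}.

Both proofs start from the identity of \cite[Lemma 3.1]{ES12a}, which we recall in Section~\ref{prelim}. In Section~\ref{sec3} we carry out the factorization argument of \cite{ES12a} along a sequence of points at once, which turns it into a differential inequality. In Section~\ref{sec4} we show that the inverse of the transversality matrix solves a linear system whose solutions cannot blow up.

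\section{Preliminaries}\label{prelim}

Our general reference is \cite{BER99}. Let $M$ have codimension $d$ and CR dimension $n=N-d\geq1$. It is of \emph{finite type} at $p$ if the sections of $T^cM$ and their iterated brackets span $T_pM$. It is \emph{minimal} at $p$ if there is no submanifold $S\subset M$ through $p$ with $\dim S<\dim M$ and $T^c_qM\subset T_qS$ for all $q\in S$. The \emph{CR orbit} of $p$ consists of the points that can be reached from $p$ along finitely many integral curves of sections of $T^cM$.

We shall use four classical facts.
\begin{enumerate}
\item[(a)] Each CR orbit is an immersed submanifold whose tangent spaces contain $T^cM$ (Sussmann \cite{Su73}). Hence the orbit of a minimal point has dimension $\dim M$.
\item[(b)] If the iterated brackets of some real vector fields span every tangent space of a connected manifold, then any two points are joined by finitely many integral curves of these fields (Chow's theorem; see \cite{Su73}).
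\item[(c)] The support of a smooth CR function is a union of CR orbits (Treves \cite[Section II.3]{Tr92}).
\item[(d)] Let $\Sigma$ be a closed subset of an open set $\Omega\subset\R^\nu$, and let $X$ be a smooth real vector field on $\Omega$. Suppose that $X(q)$ is tangent to $\partial\mathbb B$ whenever $\mathbb B\Subset\Omega$ is an open ball disjoint from $\Sigma$ and $q\in\partial\mathbb B\cap\Sigma$. Then every integral curve of $X$ that meets $\Sigma$ lies in $\Sigma$ (Bony \cite[Th\'eor\`eme 2.1]{Bo69}).
\end{enumerate}

Fix $p\in M$ and split the coordinates as $Z=(z,w)\in\C^n\times\C^d$ so that $\det\rho_w(p)\ne0$. Near $p$, the forms $dZ_1,\dots,dZ_N,d\bar z_1,\dots,d\bar z_n$ restrict to a basis of $\C T^*M$. Let $D_1,\dots,D_N,L_1,\dots,L_n$ be the dual basis. These vector fields commute, since the forms are closed. The $L_j$ are a basis of the CR vector fields, and the $D_k$ send CR functions to CR functions. We use this basis from now on. By the Leibniz rule and the Cauchy--Binet formula, the stable rank condition does not depend on the choice of $\rho$ or of the basis.

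For a CR mapping $f$ we set
\[
Df=(D_kf_j),\qquad J=\jac f=\det Df.
\]
The entries of $Df$ are CR functions. If $f=H|_M$, then $Df$ is the restriction of the Jacobian matrix $H_Z$.

Let $\rho'$ be a defining function of $M'$ near $f(p)$, and consider the $d\times N$ matrices $V=\rho_Z|_M$ and $V'=\rho'_{Z'}\circ f$. The components of $\theta=i\partial\rho|_M=iV\,dZ$ are real one-forms that form a basis of the annihilator of $T^cM$. The same holds for $\theta'=i\partial\rho'|_{M'}$. Since $f$ is CR, we have $f^*\theta'=a\theta$ for a smooth \emph{real} $d\times d$ matrix $a$. Equivalently,
\begin{equation}\label{basic}
V'\,Df=aV.
\end{equation}
Both definitions of CR transversality at a point $q$ amount to the invertibility of $a(q)$. We write
\[
\delta=\det a,\qquad \Sigma=\{\delta=0\}.
\]

The next lemma is the smooth version of the first identity in \cite[Lemma 3.1]{ES12a}.

\begin{lemma}\label{cramer}
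Near $p$ there are a smooth invertible $d\times d$ matrix $B$ and an $N\times d$ matrix $P$ of smooth CR functions such that
\begin{equation}\label{JB}
JB=aVP.
\end{equation}
In particular, $J^d=\delta b$ for a smooth function $b$.
\end{lemma}

\begin{proof}
Multiply \eqref{basic} on the right by the adjugate of $Df$. Choose $d$ columns of $V'$ that form a matrix $B$ invertible at $p$, and let $P$ consist of the corresponding columns of the adjugate. This gives \eqref{JB}, and we may take $b=\det(VPB^{-1})$.
\end{proof}

The Taylor series at $p$ of a smooth function $g$ on $M$ may be written as
\[
\hat g(Z,\chi)=\sum_{\alpha,\beta} D^\alpha L^\beta g(p)\frac{Z^\alpha\chi^\beta}{\alpha!\,\beta!}.
\]
It is independent of $\chi$ when $g$ is CR. As in \cite{ES12a} and \cite{LM06}, we call $M$ \emph{holomorphically nondegenerate} at $p$ if no nonzero formal holomorphic vector field is tangent to $M$ at $p$. This means that there is no nonzero $\varphi\in\C[[Z]]^N$ with $\hat V\varphi=0$. The second part of the following lemma is essentially \cite[Proposition 3.6]{ES12a}.

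\begin{lemma}\label{hnd}
Suppose that $M$ is holomorphically nondegenerate at $p$. Then $M$ has stable rank at $p$, with $\ell=N$. If in addition $f$ is CR transversal at $p$, then $J$ is not flat at $p$.
\end{lemma}

\begin{proof}
Let $V_j$ denote the rows of $V$. If all $N\times N$ minors formed from the $L^\alpha V_j$ were flat, the vectors $\partial_\chi^\alpha\hat V_j(Z,0)$ would have rank less than $N$ over the quotient field of $\C[[Z]]$. They would all annihilate some nonzero $\varphi\in\C[[Z]]^N$, and then $\hat V\varphi=0$, a contradiction.

If $J$ is flat, there is a nonzero $\varphi\in\C[[Z]]^N$ with $\widehat{Df}\varphi=0$. By \eqref{basic}, $\hat a\hat V\varphi=0$. Since $\hat V\varphi\neq0$, the matrix $a(p)$ is not invertible.
\end{proof}

\section{Proof of the main theorem and its first corollary}\label{sec3}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The phrase ``almost all $\nu$'' will refer to $\omega$. Let $\cO$ be the ring of bounded complex sequences, two sequences being identified if they agree for almost all $\nu$. This ring is an integral domain, and $\alpha$ divides $\beta$ in $\cO$ exactly when $|\beta_\nu|\le C|\alpha_\nu|$ for some $C$ and almost all $\nu$. So, of any two elements, one divides the other. The nonunits form the ideal $\m$ of sequences with $\omega$-limit zero, and $\cO/\m=\C$.

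The ring $\cO$ is not Noetherian, and the next two lemmas serve as a substitute for unique factorization in $\cO[[x,y]]$. Here $x$ and $y$ are single variables.

\begin{lemma}\label{prime}
Let $\lambda\in\m$. A series $h=\sum h_ix^i\in\cO[[x]]$ is divisible by $x-\lambda$ if and only if
\begin{equation}\label{root}
\sum_{i<k}h_i\lambda^i\in\lambda^k\cO\qquad\text{for all }k\ge1.
\end{equation}
Moreover, $x-\lambda$ is a prime element of $\cO[[x,y]]$.
\end{lemma}

\begin{proof}
Both statements are clear for $\lambda=0$, so let $\lambda\neq0$. Over the quotient field of $\cO$, the coefficient of $x^{k-1}$ in $h/(x-\lambda)$ is $-\lambda^{-k}\sum_{i<k}h_i\lambda^i$. This proves the first statement.

Put $\hat\cO=\varprojlim\cO/\lambda^k\cO$. By the first statement, applied to the coefficient of each power of $y$, the substitution $x\mapsto\lambda$ embeds $\cO[[x,y]]/(x-\lambda)$ in $\hat\cO[[y]]$. It remains to show that $\hat\cO$ is a domain. Given two nonzero elements, choose $k$ so that both are nonzero modulo $\lambda^k$, and let $\alpha,\beta\in\cO$ represent them modulo $\lambda^{2k}$. As $\lambda^k$ divides neither $\alpha$ nor $\beta$, it belongs to $\alpha\m$ and to $\beta\m$. Thus $\lambda^{2k}\in\alpha\beta\m$. If $\alpha\beta\in\lambda^{2k}\cO$, we get $\lambda^{2k}\in\lambda^{2k}\m$, which is impossible.
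\end{proof}

\begin{lemma}\label{factor}
Let $h\in\cO[[x]]$ have nonzero reduction modulo $\m$. If $h=g_1g_2$ with $g_1,g_2\in\cO[[x,y]]$, then $g_1$ divides $\partial g_1/\partial y$.
\end{lemma}

\begin{proof}
We use induction on the order $m$ of the reduction of $h$. If $m=0$, then $g_1$ is a unit. Let $m\ge1$. We first find $\lambda\in\m$ satisfying \eqref{root}.

Represent each $h_i$ by a bounded sequence $(h_{i,\nu})_\nu$, and put
\[
C_k=k+\sum_{i<k}\sup_\nu|h_{i,\nu}|.
\]
For $k>m$, the polynomials $\sum_{i<k}h_{i,\nu}x^i$ converge along $\omega$ to a nonzero polynomial that vanishes at $0$. By Rouch\'e's theorem, the set $S_k$ of those $\nu$ for which this polynomial has a root of modulus at most $1/C_k$ belongs to $\omega$. Let $k(\nu)$ be the largest $k$ with $m<k\le\nu$ and $\nu\in S_k$, and let $\lambda_\nu$ be a corresponding root. Put $\lambda_\nu=0$ if there is no such $k$.

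For each fixed $k$, we have $k(\nu)>k$ for almost all $\nu$. Hence $\lambda=(\lambda_\nu)\in\m$, and for almost all $\nu$,
\[
\Big|\sum_{i<k}h_{i,\nu}\lambda_\nu^i\Big|
=\Big|\sum_{k\le i<k(\nu)}h_{i,\nu}\lambda_\nu^i\Big|
\le|\lambda_\nu|^k\big(|h_{k,\nu}|+1\big).
\]
This is \eqref{root}.

By Lemma~\ref{prime}, $h=(x-\lambda)\tilde h$, where the reduction of $\tilde h$ has order $m-1$, and $x-\lambda$ divides $g_1$ or $g_2$. Cancel this factor and apply the induction hypothesis. The conclusion follows because $x-\lambda$ does not depend on $y$.
\end{proof}

\begin{proposition}\label{ineq}
Let $\delta$ and $b$ be smooth functions near $p\in M$ whose product $h$ is CR and not flat at $p$. Then $|L_j\delta|\le C|\delta|$ near $p$, for some constant $C$ and all $j$.
\end{proposition}

\begin{proof}
The series $\hat h(Z)$ is nonzero. Hence there are a linear combination $D$ of $D_1,\dots,D_N$ with constant coefficients and an integer $m$ such that $D^mh(p)\neq0$. If the assertion fails for $L=L_j$, there are points $q_\nu\to p$ with
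\begin{equation}\label{fail}
|L\delta(q_\nu)|>\nu\,|\delta(q_\nu)|.
\end{equation}
Since $D$ and $L$ commute, the assignment
\[
g\mapsto\sum_{i,k}\big(D^iL^kg(q_\nu)\big)_\nu\,\frac{x^iy^k}{i!\,k!}
\]
is a ring homomorphism from germs of smooth functions at $p$ to $\cO[[x,y]]$. The image of $h$ is independent of $y$, and its coefficient of $x^m$ is a unit. By Lemma~\ref{factor}, the image of $\delta$ divides its own $y$-derivative. Comparing constant terms, we find that $(\delta(q_\nu))$ divides $(L\delta(q_\nu))$ in $\cO$. This contradicts \eqref{fail}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{orbits}$]
Near any point of $M$, Lemma~\ref{cramer} gives $\delta b=J^d$, and $J^d$ is CR and not flat. Proposition~\ref{ineq} yields $|L_j\delta|\le C|\delta|$. Since $\delta$ is real, the same bound holds for $\bar L_j\delta$. Thus $|X\delta|\le C_X|\delta|$ locally, for every section $X$ of $T^cM$.

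By Gronwall's inequality, the set of times at which an integral curve of $X$ lies in $\Sigma$ is open. It is also closed, so $\Sigma$ is a union of CR orbits. Finally, $J$ vanishes on $\Sigma$, so $\Sigma$ has no interior and contains no orbit of full dimension.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
After shrinking $M$, the function $\jac H|_M$ is nowhere flat, because $D^\alpha(\jac H|_M)=(\partial_Z^\alpha\jac H)|_M$. By (a), the orbit of $p$ has full dimension. Theorem~\ref{orbits} shows that $p\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{compact}$]
By Theorem~\ref{orbits} and (a), the compact set of nontransversal points is a union of immersed complex hypersurfaces. If it were nonempty, $|Z|^2$ would attain a maximum on one of them. This is impossible, since $|Z|^2$ is strictly plurisubharmonic.
\end{proof}

\section{Proof of the second theorem and its corollaries}\label{sec4}

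Let $\Omega$ be a connected open subset of some $\R^\nu$. Let $X_1,\dots,X_{2n}$ be smooth real vector fields on $\Omega$ whose brackets of length at most $r$ span each tangent space. For $1\leq j\le n$ put
\[
Y_j=X_j+iX_{n+j},\qquad Y_{n+j}=\overline{Y_j}.
\]
For a word $I=(i_1,\dots,i_k)$ we write $|I|=k$ and $X_I=X_{i_1}\cdots X_{i_k}$. The products of $k$ of the $X_i$ and the products of $k$ of the $Y_i$ have the same span over $\C$. We shall apply the following proposition to $u=a^{-1}$.

\begin{proposition}\label{noblowup}
Let $\Sigma\neq\Omega$ be a closed subset of $\Omega$, and let $u$ be a smooth real vector-valued function on $\Omega\setminus\Sigma$ such that $|u(x)|\to\infty$ as $x$ tends to any point of $\Sigma$. Suppose that there are an integer $k$ and a nowhere flat function $\Delta\in C^\infty(\Omega,\C)$ such that, for all $\kappa\ge1$ and $1\le j\le n$,
\begin{equation}\label{system}
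\Delta\, Y_j^\kappa u=\sum_{|I|\le k}c_{j,\kappa,I}\,X_Iu\qquad\text{on }\Omega\setminus\Sigma,
\end{equation}
where the matrices $c_{j,\kappa,I}$ are smooth on all of $\Omega$. Then $\Sigma$ is empty.
\end{proposition}

The essential point is that $\Delta$ and $k$ do not depend on $\kappa$. Our first step is to pass from \eqref{system} to a complete system. Complete systems have been used for mappings of finitely nondegenerate manifolds, e.g.\ in \cite{E01} and \cite{KZ05}. The lemma below is in the spirit of Gabber's theorem \cite{Ga81}, and its proof is a standard argument from the theory of integrable modules (cf.\ \cite[Chapter 3]{Ka90}).

\begin{lemma}\label{complete}
For every $\kappa\ge1$ there is an $m\ge\kappa$ such that each $X_I$ with $|I|=m$ is a linear combination, with coefficients in $C^\infty(\Omega,\C)$, of the operators
\[
X_{I'}\quad(|I'|<m)\qquad\text{and}\qquad X_{I'}Y_j^\kappa\quad(|I'|=m-\kappa,\ 1\le j\le 2n).
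\]
\end{lemma}

\begin{proof}
Let $T$ be the free associative algebra over $\C$ on $y_1,\dots,y_{2n}$, and let $\mathcal J$ be the two-sided ideal generated by the brackets of length $r+1$ in the generators. Then $T/\mathcal J$ is the enveloping algebra of the free nilpotent Lie algebra $\g$ of step $r$. We claim that the graded $\g$-module
\[
E=T\Big/\Big(\mathcal J+\sum_j Ty_j^\kappa\Big)
\]
is finite-dimensional.

Let $v\in E$ be the class of $1$. For $\xi\in T/\mathcal J$ we have
\[
y_j^s\,\xi v=\sum_{i=0}^s\binom si\big((\ad y_j)^i\xi\big)\,y_j^{s-i}v.
\]
This vanishes for large $s$, because $\ad y_j$ is locally nilpotent on $T/\mathcal J$ and $y_j^\kappa v=0$. So each $y_j$ acts locally nilpotently on $E$.

Let $\mathcal N$ be the set of elements of $\g$ that act locally nilpotently on $E$. For $\xi\in\g$ we have $e^{ty_j}\xi e^{-ty_j}=e^{t\ad y_j}\xi$ on $E$, so $\mathcal N$ is invariant under $e^{t\ad y_j}$. The span of $\mathcal N$ is therefore invariant under each $\ad y_j$. Since it contains the generators, it equals $\g$. Choose a basis $\xi_1,\dots,\xi_s$ of $\g$ in $\mathcal N$. By the Poincar\'e--Birkhoff--Witt theorem, $E=\C[\xi_1]\cdots\C[\xi_s]v$, which is finite-dimensional. This proves the claim.

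Hence $E$ vanishes in some degree $m\geq\kappa$. Every monomial of degree $m$ in $T$ is then a linear combination of elements of degree $m$ of the forms $\tau y_j^\kappa$ and $\tau\beta\tau'$, where $\tau,\tau'$ are monomials and $\beta$ is a bracket of length $r+1$. Substitute $Y_j$ for $y_j$. Then $\beta$ becomes a vector field, and so a smooth combination of the $X_{I'}$ with $|I'|\le r$. By the Leibniz rule, $\tau\beta\tau'$ becomes a smooth combination of the $X_{I'}$ with $|I'|<m$.
\end{proof}

Next we construct a curve along which division by $\Delta$ costs a controlled power of the parameter. We use Chen's iterated integrals \cite{Ch57}.

\begin{lemma}\label{curve}
Let $q\in\Omega$, and let $\sigma$ be a smooth real function with $\sigma(q)=0$ and $X_i\sigma(q)\neq0$ for some $i$. Let $\Delta$ be a smooth function that is not flat at $q$, and put
\[
A=\min\{|I|:X_I\Delta(q)\neq0\}.
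\]
Then there is a Lipschitz curve $\gamma\colon[0,t_0]\to\Omega$ with $\gamma(0)=q$ and $\gamma'=\sum c_i(t)X_i(\gamma)$, where the $c_i$ are bounded and measurable, such that for $0<t\le t_0$,
\begin{equation}\label{along}
\sigma(\gamma(t))>0,\qquad \Delta(\gamma(t))\neq0,\qquad
\big|X_I(1/\Delta)(\gamma(t))\big|\le C_I\,t^{-A-|I|}
\end{equation}
for every word $I$, including the empty one.
\end{lemma}

\begin{proof}
The number $A$ is finite, since every partial derivative is a smooth combination of the $X_I$. Let $\mathcal T$ be the free associative algebra over $\R$ on $x_1,\dots,x_{2n}$, modulo the words of length greater than $A_1=\max(A,1)$. Write its elements as $g=\sum g_Ix_I$. Let $G\subset\mathcal T$ be the connected nilpotent Lie group whose Lie algebra is generated by the $x_i$. The dilations $\mu_s\colon x_i\mapsto sx_i$, $s>0$, are automorphisms of $\mathcal T$ that preserve $G$. Also $G$ spans $\mathcal T$, since $x_{i_1}\cdots x_{i_k}$ is the coefficient of $s_1\cdots s_k$ in $e^{s_1x_{i_1}}\cdots e^{s_kx_{i_k}}$.

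Consider the linear functionals
\[
\Lambda(g)=\sum_{|I|=1}g_I\,X_I\sigma(q),\qquad
\Pi(g)=\sum_{|I|=A}g_I\,X_I\Delta(q).
\]
The function $\Lambda$ is positive somewhere on $G$, and $\Pi|_G$ is real-analytic and not identically zero. Thus
\[
G^+=\{g\in G:\Lambda(g)>0,\ \Pi(g)\neq0\}
\]
is nonempty, open and invariant under dilations. Fix $g\in G^+$. The points $g$ and $\mu_2g$ lie in the same component of $G^+$. Applying (b) to the left-invariant fields $x_i$ on this component, we find a path $\Gamma\colon[1,2]\to G^+$ from $g$ to $\mu_2g$ with
\begin{equation}\label{Gamma}
\Gamma'=\Gamma\sum_i c_i(t)x_i,
\end{equation}
where the $c_i$ are piecewise constant.

Extend $\Gamma$ and the $c_i$ to $(0,2]$ by the rules $\Gamma(2t)=\mu_2\Gamma(t)$ and $c_i(2t)=c_i(t)$. Then \eqref{Gamma} still holds almost everywhere, and $\Gamma(t)\to1$ as $t\to0$. Hence $\Gamma_\emptyset=1$ and $\Gamma_{(I,i)}(t)=\int_0^t\Gamma_I(s)c_i(s)\,ds$. By homogeneity and the compactness of $[1,2]$, there is an $\varepsilon>0$ with
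\[
\Lambda(\Gamma(t))\ge\varepsilon t,\qquad|\Pi(\Gamma(t))|\ge\varepsilon t^A.
\]

Let $\gamma$ solve $\gamma'=\sum c_i(t)X_i(\gamma)$ with $\gamma(0)=q$. For a smooth function $\phi$, iteration of the identity
\[
\phi(\gamma(t))=\phi(q)+\sum_i\int_0^tc_i(s)\,X_i\phi(\gamma(s))\,ds
\]
gives
\[
\phi(\gamma(t))=\sum_{|I|\le j}\Gamma_I(t)X_I\phi(q)+O(t^{j+1}),\qquad 0\le j\le A_1.
\]
It follows that
\[
\sigma(\gamma(t))=\Lambda(\Gamma(t))+O(t^2),\qquad
\Delta(\gamma(t))=\Pi(\Gamma(t))+O(t^{A+1}).
\]
So $\sigma(\gamma(t))>0$ and $|\Delta(\gamma(t))|\ge\varepsilon t^A/2$ for small $t>0$.

The same expansion gives $X_I\Delta(\gamma(t))=O(t^{A-|I|})$ for $|I|<A$, and this bound is trivial for $|I|\ge A$. Finally, $X_I(1/\Delta)$ is a linear combination of products $\Delta^{-1}\prod_i(X_{I_i}\Delta/\Delta)$ with $\sum_i|I_i|=|I|$. This proves \eqref{along}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{noblowup}$]
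Suppose that $\Sigma$ is nonempty. By (b), it is not invariant under the flows of all the $X_i$. By (d), there are a ball $\mathbb B=\{\sigma>0\}$ disjoint from $\Sigma$, where $\sigma=R^2-|x-x_0|^2$, and a point $q\in\partial\mathbb B\cap\Sigma$ at which some $X_i\sigma$ is nonzero. Take $A$ and $\gamma$ from Lemma~\ref{curve}, with $t_0\le1$. Then $\gamma(t)\notin\Sigma$ for $t>0$. We shall reach a contradiction by showing that $u\circ\gamma$ is bounded.

Put $\kappa=A+k+1$, and let $m$ be given by Lemma~\ref{complete}. Set
\[
S_j(t)=\sum_{|I|=j}|X_Iu(\gamma(t))|,\qquad W(t)=\sum_{j<m}t^jS_j(t).
\]
These functions are locally Lipschitz on $(0,t_0]$, and $|S_j'|\le CS_{j+1}$ almost everywhere. Here and below, $C$ denotes constants independent of $t$. We claim that
\begin{equation}\label{top}
S_m(t)\le Ct^{1-m}W(t).
\end{equation}

By Lemma~\ref{complete}, it suffices to estimate two kinds of terms. A term $X_{I'}u$ with $|I'|=j<m$ is at most $S_j\le t^{1-m}t^jS_j$. Now consider $X_{I'}Y_j^\kappa u$ with $|I'|=m-\kappa$. Since $u$ is real, conjugation reduces us to the case $j\le n$. Near $\gamma(t)$ we may divide \eqref{system} by $\Delta$. Thus $X_{I'}Y_j^\kappa u$ is a sum of terms
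\[
c\,X_{I_1}(1/\Delta)\,X_{I_2}u,\qquad |I_1|+|I_2|\le m-\kappa+k=m-A-1,
\]
with $c$ smooth on $\Omega$. By \eqref{along}, each of these is bounded at $\gamma(t)$ by
\[
Ct^{-A-|I_1|}S_{|I_2|}\le Ct^{1-m}\,t^{|I_2|}S_{|I_2|}.
\]
This proves \eqref{top}.

From \eqref{top} and $|S_j'|\le CS_{j+1}$ we obtain $|W'|\le CW/t$. By Gronwall's inequality, $W(t)\le Ct^{-s}$ for some $s>0$, which we may take not to be an integer.

This bound improves itself. By \eqref{top}, it gives $S_m\le Ct^{1-m-s}$. Using
\[
S_j(t)\le S_j(t_0)+C\int_t^{t_0}S_{j+1}(t')\,dt'
\]
successively for $j=m-1,\dots,0$, we get $S_j\le C(1+t^{1-j-s})$. Hence $W\le C(1+t^{1-s})$. If $s>1$, we repeat the argument with $s-1$ in place of $s$. After finitely many steps we find that $W$ is bounded. In particular $|u\circ\gamma|=S_0$ is bounded, although $\gamma(t)\to q\in\Sigma$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{second}$]
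Let $\Delta$ be a nonflat $\ell\times\ell$ minor as in the definition of stable rank. Say it is formed from the rows $L^{\beta_i}V_{j_i}$, $1\le i\le\ell$, and put $k=\max|\beta_i|$. Choose a connected coordinate neighborhood $\Omega\subset M$ of $p$ on which the following hold:
\begin{itemize}
\item Lemma~\ref{cramer} applies;
\item $\Delta$ is nowhere flat, and all minors of size $\ell+1$ vanish;
\item the brackets of length at most $r$ of the real and imaginary parts of the $L_j$ span each tangent space, for some $r$.
\end{itemize}
We take $Y_j=L_j$ for $j\le n$. By (b) and (c), the set $\{J\neq0\}$ is dense in $\Omega$. As $J$ vanishes on $\Sigma$, we have $\Sigma\neq\Omega$.

Since the minors of size $\ell+1$ vanish, Cramer's rule gives, for all $\alpha$ and $j$,
\begin{equation}\label{rows}
\Delta\,L^\alpha V_j=\sum_{i=1}^\ell e_{\alpha,j,i}\,L^{\beta_i}V_{j_i},
\end{equation}
where the $e_{\alpha,j,i}$ are again minors, up to sign, and so are smooth on $\Omega$.

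On $\Omega\setminus\Sigma$ put $u=a^{-1}$ and $\psi=uB$, and let $\psi_j$ denote the rows of $\psi$. By \eqref{JB}, $J\psi=VP$. Both $J$ and $P$ are CR, so
\[
J\,L^\alpha\psi_j=(L^\alpha V_j)P.
\]
Multiply \eqref{rows} on the right by $P$ and cancel $J$, which is nonzero on a dense set. We obtain
\[
\Delta\,L^\alpha\psi_j=\sum_{i=1}^\ell e_{\alpha,j,i}\,L^{\beta_i}\psi_{j_i}\qquad\text{on }\Omega\setminus\Sigma.
\]

Now $u=\psi B^{-1}$ and $\psi=uB$, where $B$ and $B^{-1}$ are smooth on $\Omega$. By the Leibniz rule, every entry of $\Delta L^\alpha u$ is therefore a combination of the entries of the $L^\beta u$ with $|\beta|\le k$, with coefficients smooth on $\Omega$. Thus the real matrix $u$, viewed as a vector, satisfies \eqref{system}. Since $\det u=1/\delta$, we have $|u|\to\infty$ at $\Sigma$. Proposition~\ref{noblowup} shows that $\Sigma\cap\Omega$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{equiv}$]
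Lemma~\ref{hnd} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. By the same lemma $M$ has stable rank at $p$, so (iii)$\Rightarrow$(i) follows from Theorem~\ref{second}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{hopf}$]
We use two facts from \cite{LM06}. First, a formal hypersurface without formal curves is of finite type and holomorphically nondegenerate \cite[Section 1]{LM06}. Second, a formal mapping between two such hypersurfaces in $\C^N$ is either constant or CR transversal \cite[Corollary 2.4]{LM06}.

Choose $q\in M$ with $df(q)\neq0$. The Taylor series of $f$ at $q$ is not constant, so $f$ is CR transversal at $q$. By Lemma~\ref{hnd}, $\jac f\not\equiv0$. By (b), $M$ is a single CR orbit. Hence, by (c), the germ of $\jac f$ is nonzero at every point, and Theorem~\ref{equiv} applies everywhere.
\end{proof}

\begin{thebibliography}{MMZ03}

\bibitem[BER99]{BER99} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real submanifolds in complex space and their mappings}, Princeton Univ. Press, 1999.

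\bibitem[BER07]{BER07} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Transversality of holomorphic mappings between real hypersurfaces in different dimensions, \emph{Comm. Anal. Geom.} 15 (2007).

\bibitem[BHR95]{BHR95} M. S. Baouendi, X. Huang and L. P. Rothschild, Nonvanishing of the differential of holomorphic mappings at boundary points, \emph{Math. Res. Lett.} 2 (1995).

\bibitem[BR90]{BR90} M. S. Baouendi and L. P. Rothschild, Geometric properties of mappings between hypersurfaces in complex space, \emph{J. Differential Geom.} 31 (1990).

\bibitem[BR93]{BR93} M. S. Baouendi and L. P. Rothschild, A generalized complex Hopf lemma and its applications to CR mappings, \emph{Invent. Math.} 111 (1993).

\bibitem[Bo69]{Bo69} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969).

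\bibitem[Ch57]{Ch57} K.-T. Chen, Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula, \emph{Ann. of Math.} 65 (1957).

\bibitem[CR94]{CR94} E. M. Chirka and C. Rea, Normal and tangent ranks of CR mappings, \emph{Duke Math. J.} 76 (1994).

\bibitem[DP03]{DP03} K. Diederich and S. Pinchuk, Regularity of continuous CR maps in arbitrary dimension, \emph{Michigan Math. J.} 51 (2003).

\bibitem[E01]{E01} P. Ebenfelt, Finite jet determination of holomorphic mappings at the boundary, \emph{Asian J. Math.} 5 (2001).

\bibitem[ER06]{ER06} P. Ebenfelt and L. P. Rothschild, Transversality of CR mappings, \emph{Amer. J. Math.} 128 (2006).

\bibitem[ES12a]{ES12a} P. Ebenfelt and D. N. Son, CR transversality of holomorphic mappings between generic submanifolds in complex spaces, \emph{Proc. Amer. Math. Soc.} 140 (2012); arXiv:1006.0541, whose numbering we follow.

\bibitem[ES12b]{ES12b} P. Ebenfelt and D. N. Son, Transversality of holomorphic mappings between real hypersurfaces in complex spaces of different dimensions, \emph{Illinois J. Math.} 56 (2012).

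\bibitem[Fo78]{Fo78} J. E. Forn{\ae}ss, Biholomorphic mappings between weakly pseudoconvex domains, \emph{Pacific J. Math.} 74 (1978).

\bibitem[Ga81]{Ga81} O. Gabber, The integrability of the characteristic variety, \emph{Amer. J. Math.} 103 (1981).

\bibitem[HP96]{HP96} X. Huang and Y. Pan, Proper holomorphic mappings between real analytic domains in $\C^n$, \emph{Duke Math. J.} 82 (1996).

\bibitem[HZZ26]{HZZ26} X. Huang, Y. Zhang and W. Zhu, A Hopf lemma for holomorphic maps into hyperquadrics, arXiv:2609.03316.

\bibitem[Ka90]{Ka90} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KZ05]{KZ05} S.-Y. Kim and D. Zaitsev, Equivalence and embedding problems for CR-structures of any codimension, \emph{Topology} 44 (2005).

\bibitem[LM06]{LM06} B. Lamel and N. Mir, Remarks on the rank properties of formal CR maps, \emph{Sci. China Ser. A} 49 (2006); arXiv:math/0608048.

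\bibitem[Me02]{Me02} J. Merker, On envelopes of holomorphy of domains covered by Levi-flat hats and the reflection principle, \emph{Ann. Inst. Fourier} 52 (2002).

\bibitem[MMZ03]{MMZ03} F. Meylan, N. Mir and D. Zaitsev, Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds, \emph{Asian J. Math.} 7 (2003).

\bibitem[Su73]{Su73} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, \emph{Trans. Amer. Math. Soc.} 180 (1973).

\bibitem[Tr92]{Tr92} F. Treves, \emph{Hypo-analytic structures: local theory}, Princeton Univ. Press, 1992.

\bibitem[Tu88]{Tu88} A. E. Tumanov, Extension of CR-functions into a wedge from a manifold of finite type, \emph{Mat. Sb.} 136 (1988).

\end{thebibliography}
\end{document}
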